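\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\newtheorem*{mainA}{Theorem \ref{main}}
\newtheorem*{mainB}{Corollary \ref{defect}}
\newtheorem*{mainC}{Theorem \ref{low}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\deff}{def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sp}{\mathbb{S}_{10}}
\newcommand{\pD}[1]{{}^{p}D^{\geq #1}}

\begin{document}

\title{Primitive cohomology of Fano manifolds and duality defect}
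\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\subseteq\PP^N$ be a smooth complex $n$-fold whose anticanonical bundle is $\OO_X(\iota)$. We determine all such $X$ that carry a nonzero primitive rational cohomology class of positive degree at most $2\iota-n$. They are the products $\PP^m\times\PP^m$, the quadrics of even dimension, the Grassmannians of lines, the spinor tenfold and the Cayley plane. Nothing is assumed about the codimension or the equations of $X$. For classes of degree two this is a conjecture of Mukai proved by Wi\'sniewski. As a consequence, the Grassmannians $\Gr(2,m)$ with $m$ odd and the spinor tenfold are recognized by one Betti number among the varieties with $b_2=1$ and the same duality defect. We also classify the smooth varieties with $b_2=1$ and positive duality defect in every even dimension up to $12$.
\end{abstract}

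\section{Introduction}

The following question lies behind most work on smooth varieties with degenerate dual; see \cite{IRdual,IRremarks}.

\begin{question*}
Let $X\subseteq\PP^N$ be a smooth nonlinear variety with $b_2(X)=1$ and $\deff(X)>0$. Must $X$ be, up to isomorphic projection, a linear section of $\Gr(2,m)$ with $m$ odd, or of the spinor tenfold $\Sp\subseteq\PP^{15}$?
\end{question*}

We write $\deff(X)=N-1-\dim X^\vee$ for the \emph{duality defect}, where $X^\vee$ is the variety of hyperplanes tangent to $X$. Beltrametti, Fania and Sommese \cite{BFS} reduced the classification of smooth varieties of positive defect to the case $b_2=1$. In that case Ein \cite{ein1} showed that $X$ is a Fano manifold of index $(n+\deff(X)+2)/2$, where $n=\dim X$. So one needs a way to recognize homogeneous spaces among Fano manifolds whose index is only slightly larger than $n/2$.

Let $h$ be the hyperplane class, and put $P^j(X)=H^j(X,\QQ)/hH^{j-2}(X,\QQ)$. This space is isomorphic to the primitive cohomology of degree $j$, and for $j\leq n$ its dimension is $b_j(X)-b_{j-2}(X)$. Our main result is the following.

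\begin{mainA}
Let $X\subseteq\PP^N$ be a smooth variety of dimension $n$ with $\omega_X^{-1}\cong\OO_X(\iota)$. Then $P^j(X)\neq0$ for some $j$ with $0<j\leq2\iota-n$ if and only if $(X,\OO_X(1))$ is one of the following varieties with its minimal polarization. In each case $j=2\iota-n$.
\[
\begin{array}{l|ccc}
X & n & \iota & j\\ \hline
\PP^m\times\PP^m,\ m\geq1 & 2m & m+1 & 2\\
\text{the quadric }Q^{2m},\ m\geq2 & 2m & 2m & 2m\\
\Gr(2,m),\ m\geq5 & 2m-4 & m & 4\\
\text{the spinor tenfold }\Sp & 10 & 8 & 6\\
\text{the Cayley plane }E_6/P_1 & 16 & 12 & 8
\end{array}
\]
\end{mainA}

All of these are Hermitian symmetric spaces of rank two. For instance, the Grassmannians of lines are the only embedded Fano manifolds with $\iota\geq(n+4)/2$ and $b_4\geq2$. For the question above we obtain two results.

\begin{mainB}
Let $X\subseteq\PP^N$ be a smooth nonlinear variety with $b_2(X)=1$ and $k=\deff(X)>0$. Then $P^j(X)=0$ for $0<j\leq k+2$, unless $k=2$ and $X\cong\Gr(2,m)$ with $m\geq5$ odd, or $k=4$ and $X\cong\Sp$.
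\end{mainB}

\begin{mainC}
Let $X\subseteq\PP^N$ be a smooth nonlinear variety with $b_2(X)=1$, $\deff(X)\geq2$ and $\dim X-\deff(X)\leq10$. Then $X$ is isomorphic to $\Gr(2,5)$, to $\Gr(2,7)$, or to a linear section of $\Sp$ of dimension at least $8$.
\end{mainC}

Since a positive defect has the parity of the dimension, Theorem \ref{low} answers the question in all even dimensions up to $12$. Its new cases are those of coindex $4$ and $5$, where no classification of Fano manifolds is available. We do not settle the question in general.

The subject is closely tied to Hartshorne's conjecture \cite{hartshorne} that smooth varieties with $n>2N/3$ are complete intersections. That conjecture predicts that nonlinear varieties in this range have defect zero. The prediction was confirmed by Ein \cite{ein1} in codimension $2$, by Jorgenson \cite{jorgenson} in codimension $3$ for odd $N$, and by Fedorov \cite{fedorov} in codimension $c$ whenever $c\leq5$ or $n\geq3c-2$. The last two works use the Barth--Larsen theorem, which controls $H^j(X)$ for $j\leq n-c$. This gives no information once $c\geq n$. Theorem \ref{main} can be read as a Barth theorem in which the index takes over the role of the codimension, together with a list of all the extremal cases.

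The case $j=2$ of Theorem \ref{main} was conjectured by Mukai and proved by Wi\'sniewski \cite{wisniewski}, with no very ampleness hypothesis. His proof compares extremal rays and is specific to divisor classes. If two general points of $X$ lie on a conic, then the inequality $j\geq2\iota-n$ follows from Barth's theorem and a bound of Ionescu and Russo on the secant defect (Lemma \ref{barth} and Theorem \ref{qel} below). Fano manifolds in our range need not be conic-connected, however; see Example \ref{sharp}.

Our method is to move a primitive class from $X$ to the variety $Y\subseteq\PP(T_xX)$ of lines through a general point $x$. Integration over lines turns a class $\alpha$ of degree $j$ on $X$ into a class $\beta$ of degree $j-2$ on the space of all lines. Using chains of lines, we show that $\beta$ cannot be a polynomial in the Schubert classes unless $\alpha$ is a polynomial in $h$. The difficulty is that $\beta$ might still be invisible on $Y$, because of the special points of $X$, where the scheme of lines can be singular or too large. We rule this out with a Barth theorem for families, which applies because deformation theory bounds the number of local equations at every line. The outcome is the following statement (Proposition \ref{descent}): if $3\leq j\leq2\iota-n$ and $j$ is the least positive degree with $P^j(X)\neq0$, then $j=2\iota-n$ and $P^{j-2}(Y)\neq0$. Conic-connectedness then comes for free. The proof ends with Russo's inductive method for varieties with quadratic entry locus \cite{russo} and Mok's recognition theorem \cite{mok}.

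Section 2 fixes notation and states the known results we need. Section 3 contains the Barth theorem for families and the passage from $X$ to $Y$. We prove Theorem \ref{main} in Section 4 and turn to duality defect in Section 5.

\section{Preliminaries}

We work over $\CC$. Varieties are irreducible, cohomology has rational coefficients, and $\PP(E)$ is the bundle of lines in $E$. For a smooth variety $V\subseteq\PP^M$ of dimension $v$, let $\Sec(V)$ be its secant variety and $\delta(V)=2v+1-\dim\Sec(V)$ its \emph{secant defect}. Barth's theorem \cite{barth} says that $H^j(\PP^M)\to H^j(V)$ is bijective for $j\leq2v-M$. A general projection embeds $V$ in a projective space of dimension $\dim\Sec(V)$, and therefore:

\begin{lemma}\label{barth}
If $j>0$ and $P^j(V)\neq0$, then $\delta(V)\leq j$.
\end{lemma}

Suppose $V$ is nonlinear and $\delta=\delta(V)>0$. The \emph{entry locus} of a general $z\in\Sec(V)$ is the closure of the set of points of $V$ on secant lines through $z$. It has dimension $\delta$. One calls $V$ an \emph{LQEL manifold of type $\delta$} if the entry locus is a union of quadrics, and a \emph{QEL manifold} if it is a single irreducible quadric. An LQEL manifold is \emph{conic-connected}: two general points lie on an irreducible conic in $V$. The following results are due to Ionescu and Russo.

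\begin{theorem}\label{qel}
Let $V\subseteq\PP^M$ be smooth and nonlinear, of dimension $v$.
\begin{enumerate}
\item[(a)] If $V$ is conic-connected and $C$ is a general conic through two general points, then $\delta(V)\geq-K_V\cdot C-v$. Equality holds if and only if $V$ is an LQEL manifold.
\item[(b)] If $V$ is an LQEL manifold of type $\delta\geq3$, then $\omega_V^{-1}\cong\OO_V((v+\delta)/2)$, and the lines of $V$ through a general point form a QEL manifold of type $\delta-2$ in $\PP^{v-1}$.
\item[(c)] If $V$ is an LQEL manifold of type $2$ with $b_2(V)\geq2$, then $(V,\OO_V(1))\cong(\PP^a\times\PP^b,\OO(1,1))$ for some $a,b\geq1$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Proposition 3.2]{IRqel}, and (b) is \cite[Theorems 2.1 and 2.3]{russo}. Part (c) follows from the classification in \cite[Theorem 2.2]{IRcc}. Apart from Segre products, the conic-connected manifolds with $b_2\geq2$ are inner projections of quadratic Veronese varieties and hyperplane sections of Segre products. For these $-K_V\cdot C=v+1$, so they are excluded by (a).

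We also use the following cases of Mok's theorem \cite[Main Theorem]{mok}.

\begin{theorem}\label{mok}
Let $X\subseteq\PP^N$ be a Fano manifold of Picard number one covered by lines, and let $Y\subseteq\PP(T_xX)$ be the variety of lines through a general point. If $Y$ is projectively equivalent to $\PP^1\times\PP^{m-3}\subseteq\PP^{2m-5}$, to $\Gr(2,5)\subseteq\PP^9$, or to $\Sp\subseteq\PP^{15}$, then $X$ is isomorphic to $\Gr(2,m)$, to $\Sp$, or to $E_6/P_1$, respectively.
\end{theorem}

Finally, let $\pD{a}$ denote the constructible complexes whose perverse cohomology vanishes in degrees below $a$. We need four standard facts \cite[Sections 2.2, 4.1 and 4.2]{BBD}. The first two come from Artin's vanishing theorem and the Mayer--Vietoris sequence.

\begin{lemma}\label{perverse}
\begin{enumerate}
\item[(a)] If $W$ is a closed subset of a smooth variety of dimension $D$, locally defined by $c$ equations, then $\QQ_W\in\pD{D-c}$.
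\item[(b)] If $f:S\to B$ is separated and, locally on $B$, $S$ is a union of $n$ affine open sets, then $Rf_!$ sends $\pD{a}$ into $\pD{a-n+1}$.
\item[(c)] If the fibers of $f$ have dimension at most $1$, then $Rf_*$ sends $\pD{a}$ into $\pD{a-1}$.
\item[(d)] If $B$ is a variety of dimension $b$ and $K\in\pD{b+k}(B)$, then $\HH^l(K)=0$ for $l<k$. If in addition $\HH^k(K)$ vanishes on a dense Zariski open set, then $\HH^k(K)=0$.
\end{enumerate}
\end{lemma}

\section{Lines and a Barth theorem for families}

The proof of the next result starts from Deligne's device of viewing the diagonal as a linear section of a join; compare \cite[Sections 3 and 9]{FL}. The last assertion is the one that makes the classification possible.

\begin{proposition}\label{family}
Let $B$ be a smooth variety, $E$ a vector bundle of rank $n$ on $B$, and $Z\subseteq\PP(E)$ a closed subset which surjects onto $B$ and is locally defined by $e$ equations. Assume $k=n-2e\geq1$. Let $\zeta=c_1(\OO_{\PP(E)}(1))$, and let $\widehat Z$ be the preimage of $Z$ in the complement $E^\circ$ of the zero section. Then
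\begin{equation}\label{generation}
H^l(Z)=\sum_{a\geq0}\zeta^aH^{l-2a}(B)
\end{equation}
for all $l<k$. If $H^k(\widehat Z_x)=0$ for general $x\in B$, then \eqref{generation} also holds for $l=k$.
\end{proposition}

\begin{proof}
Put $b=\dim B$, let $\pi:\widehat Z\to B$ be the projection, and set $M=R\pi_*\QQ$. Let $L$ be the cone of the unit map $\QQ_B\to M$. The space $\widehat Z$ retracts fiberwise onto a circle bundle over $Z$, which is proper over $B$. Hence the stalk $M_x$ computes the cohomology of $\widehat Z_x$. By the K\"unneth formula, $M\otimes M$ is the direct image of the constant sheaf on $W=\widehat Z\times_B\widehat Z$. Restriction to the diagonal is the product map $\mu:M\otimes M\to M$.

The set $W$ is locally defined by $2e$ equations in $E^\circ\times_BE^\circ$. The fibers of the natural map $g:W\to\PP(E\oplus E)$ have dimension at most $1$. By Lemma \ref{perverse}(a) and (c),
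\[
K=Rg_*\QQ_W\in\pD{b+2n-2e-1}.
\]
Let $\Delta\cong\PP(E)$ be the diagonal subbundle of $\PP(E\oplus E)$. Over the neighborhood of $\Delta$ where both coordinates are nonzero, $g$ is a $\CC^*$-bundle onto a closed subset. So $K|_\Delta$ is the direct image of the constant sheaf on $g^{-1}(\Delta)\cong\widehat Z$. If $f:\PP(E\oplus E)\setminus\Delta\to B$ is the projection, we obtain a distinguished triangle
\[
Rf_!K\longrightarrow M\otimes M\stackrel{\mu}{\longrightarrow}M\stackrel{+1}{\longrightarrow}.
\]
Locally on $B$, the subbundle $\Delta$ is cut out by $n$ linear forms, so its complement is a union of $n$ affine open sets. Lemma \ref{perverse}(b) gives $Rf_!K\in\pD{b+k}$. The map $M=M\otimes\QQ_B\to M\otimes M$ is a section of $\mu$, and its cone is $M\otimes L$. Therefore
\begin{equation}\label{estimate}
M\otimes L\cong Rf_!K\in\pD{b+k}(B).
\end{equation}

By Lemma \ref{perverse}(d), no stalk $M_x\otimes L_x$ has cohomology in degrees below $k$. The fibers are nonempty, so $H^0(M_x)\neq0$, and the same vanishing holds for $L_x$. Thus $\pi_*\QQ=\QQ_B$ and $R^l\pi_*\QQ=0$ for $0<l<k$. It follows that $\HH^k(M\otimes L)=\HH^k(L)=R^k\pi_*\QQ$. If the general stalk of this sheaf is zero, then the sheaf is zero, by \eqref{estimate} and Lemma \ref{perverse}(d).

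The Leray spectral sequence now shows that $H^l(B)\to H^l(\widehat Z)$ is surjective in the stated range of degrees. By the Gysin sequence, the kernel of $H^l(Z)\to H^l(\widehat Z)$ is $\zeta H^{l-2}(Z)$. Induction on $l$ gives \eqref{generation}.
\end{proof}

For the rest of this section, $X\subseteq\PP^N$ is a smooth $n$-fold with $\omega_X^{-1}\cong\OO_X(\iota)$ and $(n+3)/2\leq\iota\leq n$. We put
\[
e=n+1-\iota\geq1,\qquad k=n-2e=2\iota-n-2\geq1.
\]
We have $b_1(X)=0$ because $X$ is Fano, and $b_2(X)=1$ by \cite{wisniewski}. By Mori's theorem, every point of $X$ lies on a rational curve of anticanonical degree at most $n+1<2\iota$. Such a curve is a line. Since the Picard number is one, two general points are joined by a chain of at most $n$ lines \cite[IV.4.14]{kollar}. By properness, so are any two points.

Let $F$ be the Hilbert scheme of all lines in $X$, let $S$ be its tautological subbundle of rank two, and let $U=\PP(S)$ be the universal line, with evaluation map $p:U\to X$. Recording a point and a tangent direction identifies $U$ with a closed subscheme of the flag variety $\PP(T_{\PP^N})$, and this subscheme lies in $\PP(T_X)$. For general $x$, the fiber $Y=U_x\subseteq\PP(T_xX)$ is smooth of pure dimension $\iota-2=e+k-1$; see \cite[Section 1]{hwang}. It is irreducible, since two components would meet in $\PP^{n-1}$.

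\begin{lemma}\label{equations}
The subscheme $U\subseteq\PP(T_X)$ is everywhere locally defined by $e$ equations. Every component of $F$ has dimension at least $n+\iota-3$.
\end{lemma}

\begin{proof}
Let $\ell\subseteq X$ be any line, and put $t=h^0(N_{\ell/X})$ and $o=h^1(N_{\ell/X})$. Riemann--Roch gives $t-o=n+\iota-3$. The complete local ring of $F$ at $\ell$ has a minimal presentation with $t$ variables and at most $o$ relations \cite[Section I.2]{kollar}. This proves the second claim. It also shows that, at a point over $\ell$, the complete local ring of $U$ has a minimal presentation with $t+1$ variables and at most $o$ relations. As $\PP(T_X)$ is smooth of dimension $2n-1$, the ideal of $U$ at that point needs at most $(2n-1)-(t+1)+o=e$ generators.
\end{proof}

Put $\sigma=c_1(S^\vee)$ and $\tau=c_2(S^\vee)$. Omitting pullbacks from the notation, we have
\begin{equation}\label{bundle}
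H^*(U)=H^*(F)\oplus hH^*(F),\qquad h^2-\sigma h+\tau=0,\qquad \zeta=\sigma-2h.
\end{equation}
The last equality holds because $\OO_{\PP(T_X)}(-1)$ restricts to $T_{U/F}$. For $\alpha\in H^d(X)$, define $T(\alpha)\in H^{d-2}(F)$ by the condition $p^*\alpha-hT(\alpha)\in H^d(F)$.

The next lemma is a cohomological version of the familiar argument that chains of curves generate all curve classes.

\begin{lemma}\label{chains}
Let $\alpha\in H^d(X)$ with $0<d\leq k+2$. If $T(\alpha)\in\QQ[\sigma,\tau]$, then $\alpha\in\QQ[h]$.
\end{lemma}

\begin{proof}
Let $\Gamma_r$ be the projective scheme of chains $(x_0,\ell_1,x_1,\ldots,\ell_r,x_r)$ with $\ell_i\in F$ and $x_{i-1},x_i\in\ell_i$. Denote by $\alpha_i$ and $h_i$ the pullbacks of $\alpha$ and $h$ along $x_i$. On $\Gamma_1=U\times_FU$, the relations \eqref{bundle} give
\[
\alpha_0-\alpha_1=(h_0-h_1)T(\alpha),\qquad (h_0-h_1)(\sigma-h_0-h_1)=0,\qquad (h_0-h_1)(\tau-h_0h_1)=0.
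\]
So the hypothesis implies $\alpha_0-\alpha_1=G(h_0,h_1)$, where $G=0$ if $d$ is odd, and $G$ is an antisymmetric form of degree $m$ if $d=2m$. In the second case we subtract a multiple of $h^m$ from $\alpha$, and so arrange that
\[
G(s,t)=\sum_{a=1}^{m-1}g_as^at^{m-a}.
\]
On $\Gamma_r$ we then have
\begin{equation}\label{telescope}
\alpha_0-\alpha_r=\sum_{i=1}^rG(h_{i-1},h_i).
\end{equation}

We claim that $G=0$ in the second case too. Let $D\subseteq X\times X$ be the image of $\Gamma_1$. Two distinct points determine a line, so by Lemma \ref{equations} every component of $D$ has dimension at least $n+\iota-1$. Fix a general $x\in X$, and let $C$ be the union of the lines through $x$. Then $\dim C=\iota-1$. Choose a component $\Phi$ of $D\cap(C\times C)$; this intersection is nonempty because it contains $(x,x)$. Since $X\times X$ is smooth,
\[
\dim\Phi\geq(n+\iota-1)+2(\iota-1)-2n=\iota-1+k.
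\]
Let $u$ be the dimension of the first projection of $\Phi$, and put $v=\dim\Phi-u$. Both $u$ and $v$ are at most $\iota-1$, so both are at least $k$. In particular $u,v\geq m-1$.

Every $(x_1,x_2)\in\Phi$ occurs in a chain of $\Gamma_3$ with $x_0=x_3=x$. Choose a projective variety $\Phi'$ of such chains which is generically finite onto $\Phi$. On $\Phi'$ the classes $\alpha_0,\alpha_3,h_0,h_3$ vanish, so \eqref{telescope} reads $G(h_1,h_2)=0$. Suppose $G\neq0$, and let $a$ be the least index with $g_a\neq0$. Multiply by $h_1^{u-a}h_2^{v-m+a}$. Since $h_1^{u+1}=0$ on $\Phi'$, we get $g_a\int_{\Phi'}h_1^uh_2^v=0$. But the integral is positive. This proves the claim.

Thus $\alpha_0=\alpha_n$ on $\Gamma_n$. The projective scheme $\Gamma_n$ surjects onto the smooth variety $X\times X$, so pullback is injective on rational cohomology. Hence $\alpha\otimes1=1\otimes\alpha$, and the adjusted class $\alpha$ is zero.
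\end{proof}

\begin{proposition}\label{descent}
Suppose that $P^d(X)\neq0$ for some $d$ with $0<d\leq k+2$, and take $d$ minimal. Then $d=k+2$ and $P^k(Y)\neq0$.
\end{proposition}

\begin{proof}
We have $d\geq3$. Choose $\alpha\in H^d(X)$ outside $\QQ[h]$. Since $k\leq\dim Y$, the Gysin sequence and the hard Lefschetz theorem give $H^k(\widehat Y)\cong P^k(Y)$.

Suppose the conclusion fails. Then either $d-2<k$, or $d-2=k$ and $H^k(\widehat Y)=0$. In both cases Lemma \ref{equations} lets us apply Proposition \ref{family} to $U\subseteq\PP(T_X)$ in degree $d-2$. The cohomology of $X$ in degrees below $d$ lies in $\QQ[h]$, so $H^{d-2}(U)\subseteq\QQ[h,\zeta]$. By \eqref{bundle},
\[
\QQ[h,\zeta]=\QQ[\sigma,\tau]\oplus h\QQ[\sigma,\tau],
\]
and this ring meets $H^*(F)$ in $\QQ[\sigma,\tau]$. So $T(\alpha)\in\QQ[\sigma,\tau]$, which contradicts Lemma \ref{chains}.
\end{proof}

\section{Fano manifolds with a primitive class of low degree}

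\begin{theorem}\label{main}
Let $X\subseteq\PP^N$ be a smooth variety of dimension $n$ with $\omega_X^{-1}\cong\OO_X(\iota)$. Then $P^j(X)\neq0$ for some $j$ with $0<j\leq2\iota-n$ if and only if $(X,\OO_X(1))$ is one of
\[
\PP^m\times\PP^m\ (m\geq1),\qquad Q^{2m}\ (m\geq2),\qquad\Gr(2,m)\ (m\geq5),\qquad\Sp,\qquad E_6/P_1,
\]
with its minimal polarization. In each case $j=2\iota-n$.
\end{theorem}

\begin{proof}
For the listed varieties, $2\iota-n$ equals $2,2m,4,6,8$ respectively. The Schubert decomposition shows that this is the first positive degree in which $P^j\neq0$.

We prove the converse by induction on $n$. The hypothesis forces $\iota>0$, so $X$ is Fano and $j\geq2$. If $2\iota-n=2$, then $b_2(X)\geq2$, and $X\cong\PP^{\iota-1}\times\PP^{\iota-1}$ by \cite{wisniewski}. If $\iota\geq n$, then $X$ is a linear space or a quadric by the theorem of Kobayashi and Ochiai \cite{KO}. Among these, only the quadrics of even dimension have primitive cohomology of positive degree. So we may assume that we are in the setting of Section 3, with $e\geq2$. Proposition \ref{descent} gives
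\[
P^{k+2}(X)\neq0\qquad\text{and}\qquad P^k(Y)\neq0.
\]

\emph{Step 1: $X$ is conic-connected.} Lemma \ref{barth} gives $\delta(Y)\leq k$. Hence $\dim\Sec(Y)\geq2(\iota-2)+1-k=n-1$, that is,
\begin{equation}\label{fills}
\Sec(Y)=\PP(T_xX).
\end{equation}
It is known that this implies conic-connectedness \cite{HK}, and we recall the reason. For a line $\ell$ through $x$ we have $T_X|_\ell\cong\OO(2)\oplus\OO(1)^{\iota-2}\oplus\OO^e$, and the fiber at $x$ of the positive part is the affine tangent space of $Y$ at $[\ell]$. Take two general lines $\ell_1,\ell_2$ through $x$, and points $x_i\in\ell_i\setminus\{x\}$. By \eqref{fills} and Terracini's lemma, the two positive parts span $T_xX$. This means that
\[
H^1\bigl(\ell_1\cup\ell_2,T_X(-x_1-x_2)\bigr)=0.
\]
So $\ell_1\cup\ell_2$ smooths to a very free conic, whose deformations join two general points of $X$.

\emph{Step 2: $Y$ is a QEL manifold of type $k$.} Theorem \ref{qel}(a) gives $\delta(X)\geq2\iota-n=k+2$. Lemma \ref{barth} gives the reverse inequality. So $X$ is an LQEL manifold of type $k+2\geq3$, and Theorem \ref{qel}(b) applies.

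\emph{Step 3: the polarized variety $(Y,\OO_Y(1))$.} Since $Y$ is conic-connected, $b_1(Y)=0$, and so $k\neq1$. If $k=2$, then $Y\cong\PP^a\times\PP^b$ by Theorem \ref{qel}(c). If $k\geq3$, then Theorem \ref{qel}(b), applied to $Y$, gives $\omega_Y^{-1}\cong\OO_Y(\iota_Y)$ with $2\iota_Y-\dim Y=k$. As $P^k(Y)\neq0$, the induction hypothesis shows that $Y$ is a quadric, a Grassmannian of lines, $\Sp$ or $E_6/P_1$.

\emph{Step 4: the embedding of $Y$.} Let $Y'$ be the linearly normal model of $Y$. It is one of the homogeneous varieties of Step 3 in its minimal embedding, and each of these is a QEL manifold of type $k$. The projection $Y'\to Y$ is an isomorphism, so its center misses $\Sec(Y')$. By \eqref{fills}, a general $z\in\PP^{n-1}$ has $\deg\Sec(Y')$ preimages $z_i\in\Sec(Y')$. The entry locus of $z_i$ is a $k$-dimensional quadric, which spans a linear space $\Lambda_i\subseteq\Sec(Y')$ containing $z_i$. All these quadrics map into the entry locus of $z$, which is irreducible of dimension $k$. So they coincide, and so do the $\Lambda_i$. The projection is injective on $\Lambda_i$, and hence $\deg\Sec(Y')=1$. Thus $Y=Y'$.

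Among the varieties of Step 3, the secant variety fills the ambient space only for $\PP^1\times\PP^b$, the quadrics, $\Gr(2,5)$ and $\Sp$. Quadrics are excluded because $Y$ has codimension $e\geq2$. Theorem \ref{mok} now shows that $X$ is $\Gr(2,b+3)$ with $b\geq2$, or $\Sp$, or $E_6/P_1$. The polarization is the minimal one because $X$ contains lines.
\end{proof}

The bound $2\iota-n$ cannot be raised.

\begin{example}\label{sharp}
A smooth hyperplane section of $\Gr(2,m)$ with $m\geq5$, of $\Sp$, or of $E_6/P_1$ has $P^j\neq0$ for $j=2\iota-n+1$. The same is true of $\Gr(3,6)$, of the spinor variety of dimension $15$, and of $E_7/P_7$, for which $(n,\iota,j)$ equals $(9,6,4)$, $(15,10,6)$ and $(27,18,10)$. These last three have secant defect zero, so they are not conic-connected.
\end{example}

\section{Varieties with positive duality defect}

Let $X\subseteq\PP^N$ be a smooth nonlinear $n$-fold with $b_2(X)=1$ and $k=\deff(X)>0$. We may assume that $X$ is nondegenerate. A general tangent hyperplane touches $X$ along a linear space of dimension $k$. By Ein \cite[Theorems 2.3 and 2.4]{ein1}, $n\equiv k\bmod 2$, and a line in this linear space has anticanonical degree $\iota=(n+k+2)/2$. Hence $\omega_X^{-1}\cong\OO_X(\iota)$. The notation agrees with that of Section 3, and $n=2e+k$.

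\begin{corollary}\label{defect}
Let $X\subseteq\PP^N$ be a smooth nonlinear variety with $b_2(X)=1$ and $k=\deff(X)>0$. Then $P^j(X)=0$ for $0<j\leq k+2$, unless $k=2$ and $X\cong\Gr(2,m)$ with $m\geq5$ odd, or $k=4$ and $X\cong\Sp$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}, with $2\iota-n=k+2$. The defect is unchanged by isomorphic projection. The duals of a quadric, of $\Gr(2,m)$ with $m$ even, and of $E_6/P_1$ are a quadric, a Pfaffian and a cubic hypersurface. So these varieties do not occur.
\end{proof}

\begin{theorem}\label{low}
Let $X\subseteq\PP^N$ be a smooth nonlinear variety with $b_2(X)=1$, $\deff(X)\geq2$ and $\dim X-\deff(X)\leq10$. Then $X$ is isomorphic to $\Gr(2,5)$, to $\Gr(2,7)$, or to a linear section of $\Sp$ of dimension at least $8$.
\end{theorem}

Corollary \ref{defect} handles the case $b_4\geq2$. For $b_4=1$ we study the globally generated bundle $A=N_{X/\PP^N}(-1)$, which has $c_1(A)=eh$. The following lemma uses Ein's self-duality of the normal bundle of a contact locus, applied to a two-parameter family of contact loci. A related Chern character computation, for varieties with smooth dual, appears in \cite[Section 2]{fedorov}.

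\begin{lemma}\label{chern}
Suppose that $k=2$, $e\geq2$ and $b_2(X)=b_4(X)=b_6(X)=1$. Then there is an integer $a\geq2$ such that $a+e$ divides $e^2(e+1)/2$, and
\[
c_2(A)=\left(\binom{e+1}{2}-a\right)h^2,\qquad c_3(A)=\left(\binom{e+2}{3}-(e+1)a+\frac ae\right)h^3.
\]
\end{lemma}

\begin{proof}
Define $a$ by the first formula. It is an integer because $X$ contains a plane. Write $p_j=j!\ch_j$, and put $p_j(A)=\nu_jh^j$ for $j=1,2,3$. Then $\nu_1=e$ and $\nu_2=2a-e$.

\emph{The bound $a\geq2$.} The Euler and normal sequences give $\ch_2(T_X)=\frac12(3-\nu_2)h^2$. By \cite[Section 1]{AC}, we have $c_1(Y)=T(\ch_2(T_X))|_Y+\frac12(\dim Y)\zeta$. Since $T(h^2)|_Y=\zeta$ and $\dim Y=e+1$, this gives $c_1(Y)=(e+2-a)\zeta$. If $a\leq1$, then $Y$ is a linear space or a quadric by \cite{KO}, so it spans at most a $\PP^{e+2}$. But $Y$ spans $\PP(T_xX)=\PP^{2e+1}$ because $\iota>(n+1)/2$, by \cite[Theorem 2.5]{hwang}. So $a\geq2$.

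\emph{A family of contact planes.} Let $Z=\PP(A^\vee)\subseteq X\times\PP^{N\vee}$ be the conormal variety, and let $\xi$ be the hyperplane class of the second factor. The rank of $A$ is at least $k+1=3$, by Zak's inequality $\dim X^\vee\geq\dim X$ \cite[Corollary 7.4]{FL}. The groups $H^2(Z)$ and $H^4(Z)$ are spanned by monomials in $h$ and $\xi$.

Let $X'$ be the normalization of $X^\vee$, and $q:Z\to X'$ the induced map. Let $X^\circ\subseteq X'$ be the open set over which the fibers have dimension $2$, and put $Z^\circ=q^{-1}(X^\circ)$. An equidimensional projective morphism from a smooth variety onto a normal one, whose general fiber is $(\PP^r,\OO(1))$ for a relatively ample bundle, is a projective bundle over a smooth base \cite[Lemma 2.12]{fujita1}. So $X^\circ$ is smooth, and $Z^\circ=\PP(E)$ for a subbundle $E\subseteq\OO^{N+1}$ of rank $3$.

We claim that $Z\setminus Z^\circ$ has codimension at least $3$. A dimension count shows that $X'\setminus X^\circ$ has codimension at least $2$, so $X^\circ$ contains a complete curve. The classes $h,\xi$ are independent on the preimage of this curve. A divisor contained in $Z\setminus Z^\circ$ would therefore have zero class, which is impossible. It follows that $X'\setminus X^\circ$ has codimension at least $3$, so $X^\circ$ contains a complete surface. The classes $h^2,h\xi,\xi^2$ are independent on its preimage, and the same argument excludes components of codimension $2$. This proves the claim.

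\emph{Self-duality.} On $Z^\circ$, let $\mathcal N=T_X/T_{Z^\circ/X^\circ}$, a bundle of rank $2e$. At $(x,H)\in Z$, the Hessian of $X\cap H$ at $x$ is a symmetric form on $T_xX$ with values in $\OO(h+\xi)$. Its kernel is the Zariski tangent space to the fiber of $Z\to\PP^{N\vee}$. So the Hessian induces a form on $\mathcal N$.

Let $\Lambda\cong\PP^2$ be the fiber over any $t\in X^\circ$, and let $\kappa$ be the dimension of the kernel of the differential of $X^\circ\to\PP^{N\vee}$ at $t$. The map $dq$ identifies this kernel with the radical of the form on $\mathcal N$ at every point of $\Lambda$. So the radicals form a trivial subbundle of $\mathcal N|_\Lambda$ of rank $\kappa$. The quotient carries a nondegenerate form with values in $\OO(1)$, and hence $\deg\mathcal N|_\Lambda=(2e-\kappa)/2$. On the other hand, $\deg\mathcal N|_\Lambda=\iota-3=e$. Thus $\kappa=0$, and $\mathcal N\cong\mathcal N^\vee(h+\xi)$ on all of $Z^\circ$.

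Put $R=\mathcal N(-h)$ and $u=(h-\xi)/2$. The self-duality says that $\ch(R)\exp(u)$ has no terms of odd degree. In degrees $1$ and $3$ this gives
\begin{equation}\label{odd}
p_1(R)=-2eu,\qquad p_3(R)+3p_2(R)u-4eu^3=0.
\end{equation}
In $K$-theory we have $R=\OO^{N+1}-A-E$. So the first equation gives $c_1(E)=-e\xi$.

\emph{The computation.} By the claim, a general plane $\Pi$ in a general fiber of $Z\to X$ lies in $Z^\circ$. Pull $E$ back along $\Pi\to X^\circ$. On $\Pi$ we have $c_2(E)=\gamma\xi^2$ with $\gamma\in\ZZ$. On the fourfold $\PP(E|_\Pi)$, which maps to $Z^\circ$, the classes $h^2\xi$ and $h\xi^2$ are independent, and
\[
\xi^3=0,\qquad h^3=eh^2\xi-\gamma h\xi^2,\qquad p_2(R)=-\nu_2h^2-(e^2-2\gamma)\xi^2,\qquad p_3(R)=-\nu_3h^3.
\]
With $w=2\nu_3+3\nu_2+e$, the second equation of \eqref{odd} becomes
\[
wh^3-6ah^2\xi+3(e^2+e-2\gamma)h\xi^2=0.
\]
Hence $ew=6a$ and $\gamma(w+6)=3e(e+1)$. Eliminating $w$ gives $\gamma(a+e)=e^2(e+1)/2$. The formula for $c_3(A)$ follows from $w=6a/e$ and Newton's identity $6c_3(A)=(e^3-3e\nu_2+2\nu_3)h^3$.
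\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
We have $e\leq5$ and $n\geq2e+2$. If $e\leq3$, then $X$ is a quadric, a del Pezzo manifold of dimension at least $6$, or a Mukai manifold of dimension at least $8$. By their classification \cite{KO,fujita2,mukai,mella}, $X$ is a complete intersection, $\Gr(2,5)$, $\Gr(2,6)$, or a linear section of $\Sp$. Nonlinear complete intersections have defect zero \cite[Proposition 3.1]{ein1}, as does $\Gr(2,6)$.

Now let $e\in\{4,5\}$. If $b_4(X)\geq2$, then Corollary \ref{defect} gives $k=2$ and $X\cong\Gr(2,m)$ with $m$ odd. As $2m-4=2e+2$, we get $m=7$.

It remains to exclude $b_4(X)=1$. A general hyperplane section lowers both $n$ and $k$ by one \cite{ein2}. In the dimensions at hand it preserves $b_2$ and $b_4$, by the Lefschetz theorem. So we may assume $k=2$. Biran and Jerby \cite[Corollary B]{BJ} proved that, for a variety with $b_2=1$ and positive defect, the sums $\sum_{t\in\ZZ}b_{j+2\iota t}(X)$ depend only on the parity of $j$. By Poincar\'e duality this gives
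\[
b_0+b_{2e-2}=b_2+b_{2e-4}=b_4+b_{2e-6}.
\]
For $e=4$ and for $e=5$ it follows that $b_6=1$, so Lemma \ref{chern} applies.

We finish as in \cite{jorgenson}, using the fact that all Schur polynomials in the Chern classes $c_j=c_j(A)$ have nonnegative degree \cite[Example 12.1.7]{fulton}. If $e=5$, then $a+5$ divides $75$, so $a\geq10$. Then $c_3=(35-29a/5)h^3$ has negative degree, a contradiction.

If $e=4$, then $a+4$ divides $40$ and $c_3=(20-19a/4)h^3$. This forces $a=4$, and so
\[
c_1=4h,\qquad c_2=6h^2,\qquad c_3=h^3.
\]
The Schur polynomial of the partition $(1,1,1,1,1)$ is
\[
c_1^5-4c_1^3c_2+3c_1c_2^2+3c_1^2c_3-2c_2c_3-2c_1c_4+c_5=-44h^5-4hc_4-(c_1c_4-c_5).
\]
Both $c_4$ and $c_1c_4-c_5$ are Schur polynomials, so the right side has negative degree. This is again a contradiction.
\end{proof}

For varieties of defect one, Corollary \ref{defect} gives $b_3=0$ but does not reach $b_4$. The hyperplane sections of $\Gr(2,m)$ lie one step beyond the range of Theorem \ref{main}, along with the other varieties of Example \ref{sharp}. A classification for $j=2\iota-n+1$ would recognize them too. Our argument does not extend directly, since in that degree $X$ may fail to be conic-connected, and Lemma \ref{barth} no longer forces the entry loci to be quadrics. We also do not know whether Theorem \ref{main} remains true when $\OO_X(1)$ is only assumed to be ample.

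\end{document}
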